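\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\BCap}{\mathrm{BCap}}
\newcommand{\PCap}{\mathrm{PCap}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\tm}{\mathsf t}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[On the critical contact process]{On the critical contact process: Parabolic capacity and visiting probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We develop discrete potential theory for critical interacting particle systems in $\Z^d$, $d\geq5$. For the spread-out contact process, spread-out oriented percolation and the voter model, we determine up to constants the probability that the process started from one site ever visits an arbitrary set. It is a Wiener series of branching capacities. This follows from an estimate for space-time sets in terms of a parabolic capacity. We also show that the critical contact process started from a set $K$ infects the origin at arbitrarily large times if and only if $K$ is recurrent for simple random walk.
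\end{abstract}

\section{Introduction}
Which sets a random walk visits is decided by capacity. We begin by recalling how. Write $|\cdot|$ for the sup norm on $\Z^d$ and $\rho$ for the associated distance. For $\gamma>0$ and finite $K\subset\Z^d$, let
$$
\Capa_\gamma(K)=\Big(\min_\nu\sum_{x,y\in K}\frac{\nu(x)\nu(y)}{(1+|x-y|)^{\gamma}}\Big)^{-1},
$$
where $\nu$ ranges over probability measures on $K$, and let $\Capa_\gamma(\emptyset)=0$. If $d\geq3$ and $\rho(x,K)\geq\diam(K)$, simple random walk from $x\notin K$ visits $K$ with probability of order $\Capa_{d-2}(K)/\rho(x,K)^{d-2}$. For arbitrary $K$, put
$$
K_j(x)=\{y\in K:2^j\leq|y-x|<2^{j+1}\}.
$$
Wiener's test \cite{IM} says that $K$ is recurrent for the walk if and only if
\begin{equation}\label{wiener}
\sum_{j\geq0}2^{-j(d-2)}\Capa_{d-2}(K_j(0))=\infty.
\end{equation}

Zhu \cite{Z} built the corresponding theory for the critical branching random walk $\mathcal S_x$ in $d\geq5$, by introducing the branching capacity $\BCap$. Asselah, Schapira and Sousi \cite{ASS1} identified its order for nearest-neighbour steps and offspring of finite variance. For $x$ and $K$ as above, their results read
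\begin{equation}\label{zhu}
P(\mathcal S_x\text{ visits }K)\asymp\frac{\BCap(K)}{\rho(x,K)^{d-2}},\qquad \BCap(K)\asymp\Capa_{d-4}(K).
\end{equation}
Here $\asymp$ means that the ratio is bounded above and below by positive constants that do not depend on the sets or points involved.

The proofs of \eqref{zhu} use the independence of different branches. In this paper we study particles that interact. We always assume that $d\geq5$, and we consider the following models. In the first two, $D$ is the uniform distribution on $\{x:0<|x|\leq L\}$, with $L\geq L_0(d)$ fixed.
\begin{itemize}
\item The critical \textbf{contact process}: an infected site $x$ recovers at rate $1$ and infects $y$ at rate $\lambda_cD(y-x)$.
\item Critical \textbf{oriented percolation}: the bonds from $(x,n)$ to $(y,n+1)$ are open independently, with probability $p_cD(y-x)$.
\item The nearest-neighbour \textbf{voter model}: each site copies the opinion of a uniformly chosen neighbour at rate $1$.
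\end{itemize}
Let $\xi^K_t$ be the set of sites that are infected (or hold opinion $1$) at time $t$, when the initial set is $K$.

\begin{theorem}\label{T1}
In each of the three models, for every $K\subset\Z^d$ and $x\notin K$,
\begin{equation}\label{main}
P(\xi^x\text{ visits }K)\asymp\sum_{j\geq0}2^{-j(d-2)}\Capa_{d-4}(K_j(x)).
\end{equation}
In particular, if $\rho(x,K)\geq\diam(K)$, then
$$
P(\xi^x\text{ visits }K)\asymp\frac{\BCap(K)}{\rho(x,K)^{d-2}}\asymp P(\mathcal S_x\text{ visits }K).
$$
\end{theorem}

There is no restriction on the shape or position of $K$ in \eqref{main}. For the complement of a ball of radius $R$, it gives the order $R^{-2}$ of the one-arm probability, whose asymptotics are due to Holmes and Perkins \cite{HP}. For a single point it gives $\rho(x,K)^{2-d}$, which Merle \cite{M} obtained for the voter model.

Theorem \ref{T1} comes from a result in space-time. Let $V=\Z^d\times\Z$ and $o=(0,0)$. For $z=(x,n)$, put $\|z\|=|x|\vee|n|^{1/2}$. The \textbf{parabolic capacity} of a finite set $A\subset V$ is
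$$
\PCap(A)=\Big(\min_\nu\sum_{a,b\in A}\frac{\nu(a)\nu(b)}{(1+\|a-b\|)^{d-2}}\Big)^{-1}.
$$
It is a lattice version of the capacity that describes the removable sets of $\partial_tu=\Delta u-u^2$ and the polar sets of the graph of super-Brownian motion \cite{BP,Dy}. We write $z\to w$ if an infection present at $z$ is transmitted to $w$, and $A\to B$ if $a\to b$ for some $a\in A$, $b\in B$.

\begin{theorem}\label{T2}
Let $A$ be any subset of $\{(x,n):n\geq2,\ |x|^2\leq n\}$, and let $A_j$ be its part with $4^j\leq n<4^{j+1}$. In each of the three models,
$$
P(o\to A)\asymp\sum_{j\geq0}2^{-jd}\,\PCap(A_j).
$$
\end{theorem}

The first two models are self-dual, and for them the starting point can be replaced by a set.

\begin{theorem}\label{T3}
Consider the contact process or oriented percolation. Let $t\geq2$ be an integer, and let $A,B\subset V$ satisfy $b-a\in\{(x,n):t\leq n\leq2t,\ |x|^2\leq t\}$ for all $a\in A$, $b\in B$. Then
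$$
P(A\to B)\asymp1\wedge\big(t^{-d/2}\,\PCap(A)\PCap(B)\big).
$$
\end{theorem}

\begin{cor}\label{C4}
In these two models, for finite $K$ and integers $t\geq2\vee4\,\diam(K)^2$,
$$
E|\xi^K_t|\asymp\Capa_{d-2}(K),\qquad P(\xi_t^K\neq\emptyset)\asymp1\wedge\frac{\Capa_{d-2}(K)}{t}.
$$
\end{cor}

So the strength of an initial infection is its Newtonian capacity. For infinite initial sets we obtain an exact criterion.

\begin{theorem}\label{T5}
Start the contact process, oriented percolation, or coalescing simple random walks from a set $K\subset\Z^d$. The probability that the origin is occupied at arbitrarily large times is $1$ if $K$ is recurrent for simple random walk, that is, if \eqref{wiener} holds. Otherwise it is $0$.
\end{theorem}

Here the interaction changes the answer. For independent critical branching random walks started from the points of $K$, \eqref{zhu} and the Borel--Cantelli lemmas give the criterion $\sum_{y\in K}(1+|y|)^{2-d}=\infty$. A union of balls of radius $2^{j(d-2)/d}$ at distance $2^j$ from the origin satisfies this criterion but not \eqref{wiener}.

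The closest earlier work concerns unoriented percolation in high dimensions. Asselah, Schapira and Sousi \cite{ASS2} defined a capacity for it and conjectured that it is comparable to $\Capa_{d-4}$. Schapira \cite{S} proved this, together with the analogue of \eqref{zhu}. Related capacity estimates for the Gaussian free field, loop soups and SLE are in \cite{GFF,Crit}. Site recurrence of coalescing walks started from all sites is studied in \cite{BFGJK}. We know of no earlier estimate of this kind for general sets in any of our three models.

The lower bounds use the second moment method, once a pointwise lower bound for the two-point function is available (Section 3). The main difficulty is the upper bounds, because the first moment is far too large for thick sets. We show that the visiting probability, summed over starting points, is \emph{strictly} subadditive at every scale (Section 5). The loss comes from positive correlations and Jensen's inequality, and it is exactly the contribution of that scale to the energy. Passing from such a recursion to a capacity through a flow is an idea of Lyons \cite{Ly}; see also Pemantle and Peres \cite{PP}. An induction over dyadic scales is also used in \cite{GFF}, and we claim no novelty for the multiscale scheme as such.

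Our estimates hold up to constants. We do not prove that $|x|^{d-2}P(\xi^x\text{ visits }K)$ converges, as Zhu does for branching random walk. The assumption that $L$ is large is used only to verify (H2) and (H3) below.

\section{Preliminaries}
The letters $c,C$ denote positive constants that depend only on the model. We write $f\preceq g$ for $f\leq Cg$. The time coordinate of $z\in V$ is $\tm(z)$.

\subsection{Graphical representation.}
Each model is built from independent marks in space-time \cite{Lig}: recovery marks and infection arrows, open bonds, or voter arrows. A voter arrow also erases the previous opinion at its head. We have $z\to w$ if there is an active path from $z$ to $w$. Thus $\xi^K_n=\{y:K\times\{0\}\to(y,n)\}$.

For $l\leq m\leq n$, we have $(x,l)\to(y,n)$ if and only if $(x,l)\to(v,m)\to(y,n)$ for some $v$. Connections in non-overlapping time intervals are independent. The law is invariant under translations and under $x\mapsto-x$. For the contact process and oriented percolation it is also invariant under time reversal. The time reversal of the voter model is the system of coalescing walks.

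Put $\tau_n(x)=P(o\to(x,n))$, $\theta_n=P(o\to\Z^d\times\{n\})$, and
$$
h_n(x)=(n+1)^{-d/2}\Big(1+\frac{|x|^2}{n+1}\Big)^{-2d}\leq(n+1+|x|^2)^{-d/2}.
$$
Let $h((x,m),(y,n))$ be $h_{n-m}(y-x)$ if $n\geq m$, and $0$ otherwise. We will use four properties of the models.
\begin{itemize}
\item[(H1)] For finite $Y\subset\Z^d$ and finite $A_1,\dots,A_k\subset V$,
$$P\big(Y\times\{0\}\not\to\textstyle\bigcup_iA_i\big)\geq\prod_iP(Y\times\{0\}\not\to A_i).$$
\item[(H2)] $\tau_n\preceq h_n$ and $\sum_x\tau_n(x)\geq c$. Also $\tau_2(x),\tau_3(x)>0$ for $|x|\leq1$.
\item[(H3)] $\theta_n\preceq1/n$.
\item[(H4)] For $a,a',b,b'\in V$, the probability $P(a\to b,\,a'\to b')$ is at most a constant times
$$
h(a,b)h(a',b')+\sum_{w,w'\in V}h(a,w)h(a',w)h(w,w')h(w',b)h(w',b').
$$
\end{itemize}

\subsection{Verification of the four properties.}
For oriented percolation, (H1) is the Harris inequality. The other two models are attractive spin systems. Started from a deterministic configuration, their states at finitely many times have positive correlations \cite[Theorem II.2.14 and Corollary II.2.21]{Lig}. This gives (H1).

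For the voter model, $\tau_n$ is the transition function of continuous-time simple random walk, so (H2) holds, and (H3) is due to Bramson and Griffeath \cite{BrG}. For the other two models we quote the following results, valid for $d>4$ and $L\geq L_0(d)$. For the contact process, $t$ is real.
\begin{itemize}
\item $\sum_x\tau_t(x)$ has a positive finite limit, and $\sup_x\tau_t(x)\preceq(1+t)^{-d/2}$ \cite{HSl,HSa}.
\item $\sum_x|x|^s\tau_t(x)\leq C(s)(1+t)^{s/2}$ for every $s\geq0$ \cite[Theorems 1.1 and 1.2]{SS}.
\item $t\theta_t$ has a positive finite limit \cite{HH}.
\end{itemize}
The last item gives (H3). For (H2), use $\tau_{s+t}\leq\tau_s*\tau_t$ with $s,t$ as equal as possible. One of the two increments has norm at least $|x|/2$. Bound its mass using the moment of order $4d$, and bound the other factor by its supremum. This gives $\tau_t\preceq h_t$. The positivity statements are clear.

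For (H4), choose a path from $a$ to $b$ and a path from $a'$ to $b'$. If they do not meet, the BK inequality gives the first term. Otherwise, let $w$ and $w'$ be their first and last common points. Then the five connections in the second term occur disjointly, and the BK inequality proves (H4) for oriented percolation.

For the contact process, the BK inequality is in \cite{BG}. Either $w\in\{a,a'\}$, or one of the paths enters $w$ by an arrow. Either $w'\in\{b,b'\}$, or one of the paths leaves $w'$ by an arrow. Integrating over these arrows with the Mecke formula gives the same diagram with real times for $w,w'$, and with at most two factors $\tau_t$ replaced by $\lambda_cD*\tau_t$. All factors are $\preceq h_t$, and $h_t\asymp h_{t'}$ for $|t-t'|\leq1$. Rounding the two times down gives (H4).

For the voter model, the paths traced back from $b$ and $b'$ are independent walks until they meet, and coincide afterwards. This gives the same bound, with $w$ the later of $a$ and $a'$.

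\subsection{Some facts about the kernel $h$.}
We have
\begin{equation}\label{k1}
\sum_xh_n(x)\preceq1,\qquad\sum_{|x|\geq R}h_n(x)\preceq\Big(\frac{\sqrt{n+1}}R\Big)^{3d},\qquad h_m*h_n\preceq h_{m+n}.
\end{equation}
For the last bound, if $|x|^2\leq m+n+1$, use the supremum of the factor with the larger index. Otherwise, use that one of the increments has norm at least $|x|/2$. Summing the last bound over time gives
\begin{equation}\label{k2}
\sum_wh(w,a)h(w,b)+\sum_wh(a,w)h(b,w)\preceq(1+\|a-b\|)^{2-d}.
\end{equation}
Since $h_n\leq(n+1)^{-d/2}$, we also have $\sum_wh(z,w)^2h(w,w')\preceq h(z,w')$, and likewise with time reversed. Hence (H4) implies
\begin{equation}\label{three}
\begin{aligned}
P(z\to a,\,z\to b)&\preceq\sum_wh(z,w)h(w,a)h(w,b),\\
P(a\to z,\,b\to z)&\preceq\sum_wh(a,w)h(b,w)h(w,z).
\end{aligned}
\end{equation}

\subsection{Some facts about capacities.}
The double sum in the definition of a capacity is called the energy of $\nu$. The \textbf{equilibrium measure} of $A$ is a minimizer multiplied by $\PCap(A)$. Its mass and its energy both equal $\PCap(A)$. Capacities are monotone, and $\PCap(K\times\{n\})=\Capa_{d-2}(K)$. For nonempty $A$ we have $1\leq\PCap(A)\leq(1+\diam(A))^{d-2}$.

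Let $\Lambda\geq2$ be a power of $2$. A \textbf{box} of level $j\geq0$ is a set
$$
Q=\big(x_Q+[0,r)^d\big)\times[t_Q,t_Q+r^2),\qquad r=r_Q=\Lambda^j,\quad x_Q\in r\Z^d,\quad t_Q\in r^2\Z.
$$
Its children are the $\Lambda^{d+2}$ boxes of level $j-1$ inside it. Boxes of level $0$ are points. If $\nu$ is supported on a set of diameter at most $\Lambda^k$, then, with constants depending on $\Lambda$,
\begin{equation}\label{dyadic}
\sum_{a,b}\frac{\nu(a)\nu(b)}{(1+\|a-b\|)^{d-2}}\asymp\sum_{j=0}^k\Lambda^{j(2-d)}\sum_{Q\text{ of level }j}\nu(Q)^2.
\end{equation}
Indeed, two points in the same box of level $j$ are at distance less than $\Lambda^j$. This gives $\succeq$, even without the assumption on the diameter. Conversely, two points at distance at most $\Lambda^j$ lie in equal or adjacent boxes of level $j$, and $2\nu(Q)\nu(Q')\leq\nu(Q)^2+\nu(Q')^2$. The same argument applies to $\Capa_\gamma$, with cubes of $\Z^d$ in place of boxes.

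\begin{lemma}\label{cyl}
If $I\subset\Z$ is a nonempty finite interval with $16|I|\geq\diam(K)^2$, then $\PCap(K\times I)\asymp|I|\,\Capa_{d-4}(K)$.
\end{lemma}
\begin{proof}
For $\succeq$, take the product of a minimizer on $K$ with the uniform measure on $I$, and use $\sum_n(1+\|(x,n)\|)^{2-d}\preceq(1+|x|)^{4-d}$.

For $\preceq$, let $\nu$ be a probability measure on $K\times I$ with spatial marginal $\bar\nu$. Take $\Lambda=2$ and the least $k\geq0$ with $2^k\geq\diam(K)$. For $j\leq k$, at most $C|I|4^{-j}$ boxes of level $j$ above a given cube $U$ meet $K\times I$. By Cauchy--Schwarz, $\sum_Q\nu(Q)^2\succeq4^j|I|^{-1}\sum_U\bar\nu(U)^2$. By \eqref{dyadic} and its version on $\Z^d$, the energy of $\nu$ is $\succeq|I|^{-1}/\Capa_{d-4}(K)$.
\end{proof}

\section{Lower bound for the two-point function.}
The goal of this section is the following estimate. It is used only for the lower bounds.

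\begin{prop}\label{low}
If $n\geq2$ and $|x|^2\leq n$, then $\tau_n(x)\succeq n^{-d/2}$.
\end{prop}

We first reverse the inequality $\tau_{m+n}\leq\tau_m*\tau_n$.

\begin{lemma}\label{rev}
We have $\tau_{m+n}\succeq(\tau_m*\tau_n)^2/h_{m+n}$. Moreover, for each $k\geq1$ there is $c(k)>0$ such that
$$
\tau_{kn}\geq c(k)\,h_{kn}\,\big(\tau_n^{*k}/h_{kn}\big)^{2^{k-1}}.
$$
\end{lemma}
\begin{proof}
Let $z=(x,m+n)$ and $N=\#\{y:o\to(y,m)\to z\}$. Then $EN=\tau_m*\tau_n(x)$. By independence, \eqref{three} and \eqref{k1},
\begin{align*}
EN^2&\preceq\sum_{\tm(w)\leq m\leq\tm(w')}h(o,w)h(w,w')^2h(w',z)\\
&\preceq h_{m+n}(x)\sum_{i,j\geq0}(i+j+1)^{-d/2}\preceq h_{m+n}(x),
\end{align*}
because $d>4$. The first claim follows from $P(N>0)\geq(EN)^2/EN^2$.

Suppose the second claim holds for $k$, and put $s=2^{k-1}$. H\"older's inequality gives
$$
\tau_{kn}*\tau_n\geq c(k)\big(\tau_n^{*(k+1)}\big)^s\big/(h_{kn}*\tau_n)^{s-1}.
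$$
Since $h_{kn}*\tau_n\preceq h_{(k+1)n}$, the first claim now yields the second for $k+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
Let $n$ be large, and let $\varphi$ be $\tau_n$ normalized to a probability. It is symmetric, and $\varphi\preceq h_n$. We claim that its Fourier transform satisfies
\begin{equation}\label{gap}
1-|\hat\varphi(\zeta)|\succeq1\wedge n|\zeta|^2,\qquad\zeta\in[-\pi,\pi]^d.
\end{equation}
Let $e$ be a coordinate vector with $|\zeta\cdot e|=|\zeta|$, and let $\epsilon>0$ be small.

Suppose $n^{-1/2}\leq|\zeta|\leq\epsilon$. Among $\lceil\sqrt n\rceil$ consecutive points $x$ in direction $e$, at most $C\epsilon\sqrt n$ have $\zeta\cdot x$ within $\epsilon$ of $\pi\Z$. The function $h_n$ varies by a bounded factor along such a segment. So the set of all these $x$ has $\varphi$-measure at most $C\epsilon$. Fix $\epsilon$ so that this is at most $1/2$. Then $\sum_x\varphi(x)\sin^2(\zeta\cdot x)\succeq1$.

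If $0<|\zeta|<n^{-1/2}$, apply this to $m\zeta$ with $m=\lceil(\sqrt n|\zeta|)^{-1}\rceil$, and use $|\sin m\alpha|\leq m|\sin\alpha|$. We get $\sum_x\varphi(x)\sin^2(\zeta\cdot x)\succeq n|\zeta|^2$. Since $1-|\cos\alpha|\geq\frac12\sin^2\alpha$, \eqref{gap} holds for $|\zeta|\leq\epsilon$.

If $|\zeta|>\epsilon$, then for either sign the function $g(x)=1\pm\cos(\zeta\cdot x)$ satisfies $g(x)+g(x+e)\succeq1$. Also $\varphi(x)\wedge\varphi(x+e)\succeq\tau_{n-2}(x)$, by (H2) and independence. Hence $\sum_x\varphi(x)g(x)\succeq1$, and \eqref{gap} is proved.

Let $k$ be even. The variance of $\varphi^{*k/2}$ is at most $Ckn$. By Chebyshev and Cauchy--Schwarz, $\varphi^{*k}(0)=\|\varphi^{*k/2}\|_2^2\geq c(kn)^{-d/2}$. By Fourier inversion, \eqref{gap} and $\|\varphi\|_2^2\preceq n^{-d/2}$,
$$
\varphi^{*k}(0)-\varphi^{*k}(x)\leq C|x|^2(kn)^{-d/2-1}+C(1-c)^kn^{-d/2}.
$$
Fix $k$ large. Then $\varphi^{*k}(x)\succeq n^{-d/2}$ for $|x|\leq c\sqrt n$. By Lemma \ref{rev}, the same holds for $\tau_{kn}(x)$. We also have $\tau_{kn+j}(x)\geq\tau_{kn}(x)\tau_j(0)$, and $\tau_j(0)>0$ for $2\leq j\leq k+1$. So there is $\delta>0$ such that
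\begin{equation}\label{delta}
\tau_n(x)\succeq n^{-d/2}\quad\text{for all large }n\text{ and }|x|\leq\delta\sqrt n.
\end{equation}

If \eqref{delta} holds for $\delta$, then $\tau_{\lfloor n/2\rfloor}*\tau_{\lceil n/2\rceil}(x)\succeq n^{-d/2}$ for $|x|\leq1.3\delta\sqrt n$. To see this, sum over intermediate points within $0.05\delta\sqrt n$ of $x/2$. By Lemma \ref{rev}, \eqref{delta} then holds for $1.3\delta$. After finitely many steps we reach $\delta\geq1$. For the finitely many remaining pairs $(x,n)$, we have $|x|\leq\lfloor n/2\rfloor$, so $\tau_n(x)>0$ by (H2).
\end{proof}

\section{The mass of a set and its localization.}
For finite $A\subset V$ and $T\leq\min\tm(A)$, define
$$
u_A(z)=P(z\to A),\qquad\Phi_T(A)=\sum_xu_A(x,T).
$$
For $T<t\leq\min\tm(A)$, decomposing at time $t$ gives
\begin{equation}\label{markov}
u_A(x,T)\leq\sum_y\tau_{t-T}(y-x)u_A(y,t),\qquad u_A(x,T)\leq\theta_{t-T}.
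\end{equation}
In particular $\Phi_T(A)\preceq\Phi_t(A)$.

Fix $A$ and $\Lambda$. Call a time $T$ \textbf{admissible} for a box $Q$ if $T\leq t_Q-4r_Q^2$. The \textbf{mass} of $Q$ is
$$
\mu(Q)=\sup\{\Phi_T(A\cap Q'):Q'\subseteq Q\text{ is a box and }T\text{ is admissible for }Q'\}.
$$
It is finite and increasing in $Q$. By (H2), $\mu(Q)\geq c$ if $Q$ meets $A$. In this section and the next, \emph{constants do not depend on $A$ or $\Lambda$}.

\begin{lemma}\label{loc}
If $Q$ has side $r$, $T$ is admissible for $Q$, and $R\geq2r$, then
$$
\sum_{x:|x-x_Q|\geq R}u_{A\cap Q}(x,T)\preceq\mu(Q)R^{-3d}\big((t_Q-T)^{3d/2}+\Lambda^{d+2}r^{3d}\big).
$$
\end{lemma}
\begin{proof}
Suppose $|x-x_Q|\geq R$, and take a path from $(x,T)$ to some $a\in A\cap Q$. Let $Q=Q_0\supset\dots\supset Q_k=\{a\}$ be the boxes in $Q$ containing $a$, with sides $r_i=r\Lambda^{-i}$. Put
$$
T_{-1}=T,\qquad T_i=t_{Q_i}-4r_i^2\quad(0\leq i\leq k),\qquad T_{k+1}=\tm(a).
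$$
These times are nondecreasing, and $T_i-T_{i-1}\leq5r_{i-1}^2$ for $i\geq1$. The total displacement of the path is at least $R/2$. So for some $0\leq i\leq k+1$, its displacement between times $T_{i-1}$ and $T_i$ is at least $(3/4)^iR/8$.

Fix $i\leq k$ and the box $Q_i$. This determines $T_{i-1}$ and $T_i$. Decompose the path at these two times, and use \eqref{k1} and $\Phi_{T_i}(A\cap Q_i)\leq\mu(Q)$. The expected number of $x$ admitting such a path is at most
$$
C\mu(Q)\Big((4/3)^i\sqrt{T_i-T_{i-1}+1}\big/R\Big)^{3d}.
$$
The same bound holds for $i=k+1$ and fixed $a$, since $\mu(Q)\geq c$. There are at most $\Lambda^{i(d+2)}$ choices of the box, or of $a$. Thus the sum in the lemma is at most a constant times
$$
\mu(Q)R^{-3d}\Big((t_Q-T)^{3d/2}+\sum_{i\geq1}\Lambda^{i(d+2)}\big((4/3)^i\Lambda^{1-i}r\big)^{3d}\Big).
$$
The series is geometric, with ratio at most $2^{d+2}(2/3)^{3d}<1/2$.
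\end{proof}

\begin{lemma}\label{box}
There is $C_1$ such that $\mu(Q)\leq C_1r_Q^{d-2}$ for every box $Q$.
\end{lemma}
\begin{proof}
By monotonicity, we may take $\Lambda=2$ and $A=Q$. Let $\beta_j$ be the resulting mass at level $j$, with $\beta_{-1}=0$. Put $r=2^j$ and $T_0=t_Q-4r^2$, and let $\kappa\geq2$. For $|x-x_Q|<\kappa r$, use $u_Q(x,T_0)\leq\theta_{4r^2}\preceq r^{-2}$. For the other $x$, use Lemma \ref{loc}. For every admissible $T$ we get
$$
\Phi_T(Q)\leq C\Phi_{T_0}(Q)\leq C'\kappa^dr^{d-2}+C'\kappa^{-3d}\beta_j.
$$
Fix $\kappa$ with $C'\kappa^{-3d}\leq1/2$. Then $\beta_j\leq\max(\beta_{j-1},\,2C'\kappa^dr^{d-2})$, and induction finishes the proof.
\end{proof}

\section{Strict subadditivity.}
The mass of a box is at most the sum of the masses of its children. The key step of the paper is the following improvement.

\begin{prop}\label{strict}
There are constants $0<c_0\leq1/(2C_1)$ and $C_0\geq4c_0$ with the following property. Let $Q$ be a box of side $r\geq\Lambda$ that meets $A$, and let $Q_i$ be its children that meet $A$. Put $\mu_i=\mu(Q_i)$ and $S=\sum_i\mu_i$. Then
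\begin{equation}\label{rec}
\frac1{\mu(Q)}\geq\frac1S+r^{2-d}\Big(c_0-C_0\frac{\sum_i\mu_i^2}{S^2}\Big).
\end{equation}
\end{prop}
\begin{proof}
\emph{\textbf{Two easy cases.}} If $S\geq2\mu(Q)$, then $1/\mu(Q)\geq1/S+1/(2\mu(Q))$, and \eqref{rec} follows from Lemma \ref{box}. So assume
\begin{equation}\label{small}
S<2\mu(Q)\leq2C_1r^{d-2}.
\end{equation}
If $\mu(Q)=\mu_i$ for some $i$, then $\sum_i\mu_i^2\geq S^2/4$. The bracket in \eqref{rec} is then nonpositive, and \eqref{rec} holds.

Otherwise, $\mu(Q)$ is the supremum of $\Phi_T(A\cap Q)$ over admissible $T$. Note that $1/(S-g)\geq1/S+g/S^2$ for every real $g<S$. It therefore suffices to prove
\begin{equation}\label{goal}
\Phi_T(A\cap Q)\leq S-c_0r^{2-d}S^2+C_0r^{2-d}\sum_i\mu_i^2
\end{equation}
for each admissible $T$ with $\Phi_T(A\cap Q)>S/2$. Fix such a $T$.

\emph{\textbf{Conditioning at an intermediate time.}} Put $A_i=A\cap Q_i$, $t=t_Q-2r^2$ and $v_i(y)=u_{A_i}(y,t)$. The times $T$, $t$ and $t_Q-r^2$ are all admissible for $Q_i$. By \eqref{markov},
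\begin{equation}\label{v1}
\sum_yv_i(y)\leq\mu_i,\qquad\sup_yv_i(y)\preceq r^{-d}\mu_i.
\end{equation}
Let $U=\{y:|y-x_Q|\leq\kappa r\}$, with $\kappa\geq4$. Apply Lemma \ref{loc} to $Q_i$. Since $t_{Q_i}-t\leq3r^2$ and $\Lambda^{d+2}(r/\Lambda)^{3d}\leq r^{3d}$, we get
\begin{equation}\label{v2}
\sum_{y\notin U}v_i(y)\preceq\kappa^{-3d}\mu_i.
\end{equation}

Let $Y_x=\{y:(x,T)\to(y,t)\}$. For a nonnegative function $F$ of finite subsets of $\Z^d$, write $\langle F\rangle=\sum_xE\,F(Y_x)$. Define
$$
q_i(Y)=P(Y\times\{t\}\to A_i)\leq\sum_{y\in Y}v_i(y),\qquad q=\sum_iq_i.
$$
By independence before and after time $t$, we have $\langle q_i\rangle=\Phi_T(A_i)$. Hence $S/2<\langle q\rangle\leq S$. By (H1),
$$
P(Y\times\{t\}\to A\cap Q)\leq1-\prod_i(1-q_i)\leq1-e^{-q}+\sum_iq_i^2.
$$
With $\psi(s)=e^{-s}-1+s$, this gives
\begin{equation}\label{split}
\Phi_T(A\cap Q)\leq S-\langle\psi(q)\rangle+\sum_i\langle q_i^2\rangle.
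\end{equation}

\emph{\textbf{The diagonal terms.}} By \eqref{three}, \eqref{k1} and \eqref{k2},
$$\sum_xP(y,y'\in Y_x)\preceq(1+|y-y'|)^{2-d}.$$
Therefore
\begin{equation}\label{diag}
\langle q_i^2\rangle\preceq\sum_{y,y'}\frac{v_i(y)v_i(y')}{(1+|y-y'|)^{d-2}}\preceq r^{2-d}\mu_i^2.
\end{equation}
In the last step we bounded the sum over $y'$ with \eqref{v1}, using the second inequality there for $|y-y'|\leq r$ and the first for $|y-y'|>r$.

\emph{\textbf{The loss.}} Let $H=\{Y:Y\cap U\neq\emptyset\}$. By \eqref{v2},
$$
\langle q\one_{H^c}\rangle\leq\sum_i\sum_{y\notin U}v_i(y)\sum_x\tau_{t-T}(y-x)\preceq\kappa^{-3d}S.
$$
Fix $\kappa$ so that the left side is at most $S/4$. Then $\langle q\one_H\rangle\geq S/4$.

On the other hand, $\langle\one_H\rangle=\Phi_T(U\times\{t\})$. Cover $U\times\{t\}$ by a bounded number of boxes of side $r/2$ from the grid with $\Lambda=2$. These boxes start at time $t$, and $T\leq t-2r^2$ is admissible for them. By Lemma \ref{box}, $\langle\one_H\rangle\leq W:=C_2r^{d-2}$ for some constant $C_2$. The function $\psi$ is convex and increasing on $[0,\infty)$, with $\psi(0)=0$. Jensen's inequality gives
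$$
\langle\psi(q)\rangle\geq W\psi\big(\langle q\one_H\rangle/W\big)\geq W\psi\big(S/(4W)\big)\succeq r^{2-d}S^2,
$$
since $S/W$ is bounded by \eqref{small}. Inserting this and \eqref{diag} into \eqref{split} proves \eqref{goal}.
\end{proof}

\section{Upper bound for the visiting probability.}
From now on, fix $\Lambda$ so large that $C_0\Lambda^{2-d}\leq c_0/2$.

\begin{prop}\label{mass}
For every finite $A$ and every box $Q$, $\mu(Q)\preceq\PCap(A\cap Q)$.
\end{prop}
\begin{proof}
Let $Q$ have level $k$ and meet $A$. Define a probability measure $\nu$ on $A\cap Q$ from the top down, by dividing the $\nu$-measure of each box among its children in proportion to their masses.

Let $Q'\subseteq Q$ be a box of level $j\geq1$ that meets $A$. In the notation of Proposition \ref{strict} for $Q'$, we have $\nu(Q_i)=\nu(Q')\mu_i/S$. Multiplying \eqref{rec} by $\nu(Q')^2$ gives
$$
\frac{\nu(Q')^2}{\mu(Q')}\geq\sum_i\frac{\nu(Q_i)^2}{\mu(Q_i)}+\Lambda^{j(2-d)}\Big(c_0\nu(Q')^2-C_0\sum_i\nu(Q_i)^2\Big).
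$$
Let $\mathcal E_j$ be the sum of $\nu(Q')^2$ over all boxes of level $j$. Sum the last inequality over $Q'$. The sum telescopes, and boxes of level $0$ have mass at most $C_1$. By the choice of $\Lambda$,
$$
\frac1{\mu(Q)}\geq\frac{\mathcal E_0}{C_1}+\sum_{j=1}^k\Lambda^{j(2-d)}(c_0\mathcal E_j-C_0\mathcal E_{j-1})\geq\frac{c_0}2\sum_{j=0}^k\Lambda^{j(2-d)}\mathcal E_j.
$$
By \eqref{dyadic}, the right side is comparable to the energy of $\nu$. That energy is at least $1/\PCap(A\cap Q)$.
\end{proof}

\begin{prop}\label{up}
Let $r\geq1$ and $s\geq0$. For every finite set $A\subset\{(y,n):|y|\geq s,\ r^2\leq n\leq4r^2\}$,
$$
P(o\to A)\preceq\PCap(A)\,r^{-d}(1+s/r)^{-2d}.
$$
\end{prop}
\begin{proof}
For $r<4$, use a union bound, (H2) and \eqref{k1}. For $r\geq4$, let $\ell$ be the power of $\Lambda$ in $(r/(4\Lambda),r/4]$, and let $t=\lceil r^2/2\rceil$.

Let $Q$ be a box of side $\ell$ that meets $A$. Then $t_Q-4\ell^2\geq11r^2/16\geq t$, so $t$ is admissible for $Q$. Also $t_Q-t\leq4r^2$. Put $v=u_{A\cap Q}(\cdot,t)$. Proposition \ref{mass} and Lemma \ref{loc} give
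$$
\sum_{|y-x_Q|\geq R}v(y)\preceq\PCap(A)(1+R/r)^{-3d},\qquad R\geq0.
$$
In $P(o\to A\cap Q)\leq\sum_y\tau_t(y)v(y)$, treat $|y|\leq|x_Q|/2$ and $|y|>|x_Q|/2$ separately. By (H2),
$$
P(o\to A\cap Q)\preceq\PCap(A)\,r^{-d}(1+|x_Q|/r)^{-3d}.
$$
Each value of $x_Q\in\ell\Z^d$ occurs for a bounded number of these boxes, and $|x_Q|\geq s-\ell$. Summing over $Q$ finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}.}
\begin{proof}[Proof of Theorem \ref{T2}]
The upper bound follows from Proposition \ref{up} and a union bound.

For the lower bound, we may assume that $A$ is finite. Let $\nu_j$ be the equilibrium measure of $A_j$, and put $a_j=2^{-jd}\PCap(A_j)\preceq4^{-j}$. Let
$$
N=\sum_j\sum_a\nu_j(a)\one_{\{o\to a\}},\qquad f_j(w)=\sum_a\nu_j(a)h(w,a).
$$
Proposition \ref{low} gives $EN\succeq\sum_ja_j$. By \eqref{three}, $EN^2\preceq\sum_{j,l}I_{jl}$, where $I_{jl}=\sum_wh(o,w)f_j(w)f_l(w)$.

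The function $f_j$ vanishes when $\tm(w)\geq4^{j+1}$, and $f_j(w)\preceq a_j$ when $\tm(w)\leq4^j/2$. By \eqref{k1} and \eqref{k2},
$$
\sum_{\tm(w)=m}h(o,w)f_j(w)\preceq a_j\ \text{ for each }m,\qquad\sum_wf_j(w)^2\preceq\PCap(A_j).
$$
Hence $I_{jl}\preceq4^ja_ja_l$ for $l\geq j+2$. Splitting the sum at time $4^j/2$ gives
$$
I_{jj}\preceq4^ja_j^2+2^{-jd}\PCap(A_j)\preceq a_j.
$$
Finally, $2I_{j,j+1}\leq I_{jj}+I_{j+1,j+1}$. Since $\sum_{l>j}a_l\preceq4^{-j}$, we obtain $EN^2\preceq\sum_ja_j$. Thus $P(o\to A)\geq(EN)^2/EN^2\succeq\sum_ja_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $x=0$, and write $K_j=K_j(0)$ and $J_i=[4^i,4^{i+1})\cap\Z$. In continuous time, an occupied site stays occupied until the next integer time with probability at least $e^{-1}$. By the strong Markov property, it is enough to count visits at integer times.

For the lower bound, apply Theorem \ref{T2} to $\bigcup_jK_j\times J_{j+1}$ and use Lemma \ref{cyl}.

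For the upper bound, Lemma \ref{cyl} and monotonicity give
$$\PCap(K_j\times J_i)\preceq4^{i\vee j}\Capa_{d-4}(K_j).$$
By Proposition \ref{up},
\begin{align*}
\sum_{i\geq0}P(o\to K_j\times J_i)&\preceq\Capa_{d-4}(K_j)\sum_{i\geq0}4^{i\vee j}2^{-id}(1+2^{j-i})^{-2d}\\
&\preceq2^{-j(d-2)}\Capa_{d-4}(K_j).
\end{align*}
Summing over $j$ proves \eqref{main}.

If $\rho(0,K)\geq\diam(K)$, at most two of the sets $K_j$ are nonempty. One of them carries at least half of a minimizing measure for $K$, so its capacity is at least $\Capa_{d-4}(K)/4$. The second statement now follows from \eqref{zhu}.
\end{proof}

\section{Proof of Theorem \ref{T3}.}
For finite $A,B$ with equilibrium measures $\alpha,\beta$, put
\begin{gather*}
N(A,B)=\sum_{a,b}\alpha(a)\beta(b)\one_{\{a\to b\}},\\
F(w)=\sum_a\alpha(a)h(a,w),\qquad G(w)=\sum_b\beta(b)h(w,b).
\end{gather*}

\begin{lemma}\label{two}
Let $A,B,t$ be as in Theorem \ref{T3}, and let $\sigma=t^{-d/2}\PCap(A)\PCap(B)$. In all three models, $EN(A,B)\asymp\sigma$ and $EN(A,B)^2\preceq\sigma+\sigma^2$.
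\end{lemma}
\begin{proof}
The first claim follows from (H2) and Proposition \ref{low}. By (H4),
$$
EN(A,B)^2\preceq\sigma^2+\sum_{w,w'}F(w)^2h(w,w')G(w')^2.
$$
By \eqref{k2}, $\sum F^2\preceq\PCap(A)$ and $\sum G^2\preceq\PCap(B)$. Both capacities are $\preceq t^{d/2-1}$. Only $2t+1$ time slices contribute to the double sum.

If $\tm(w')\leq\min\tm(B)-t/3$, then $G(w')\preceq t^{-d/2}\PCap(B)$. These terms contribute
$$
\preceq\PCap(A)\cdot t\cdot\big(t^{-d/2}\PCap(B)\big)^2\preceq\sigma.
$$
The terms with $\tm(w)\geq\max\tm(A)+t/3$ are bounded in the same way. In all other terms, $\tm(w')-\tm(w)\geq t/3$. Then $h(w,w')\preceq t^{-d/2}$, and the contribution is again $\preceq\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Lemma \ref{two} gives $P(A\to B)\succeq\sigma^2/(\sigma+\sigma^2)\asymp1\wedge\sigma$.

For the upper bound, let $m=\max\tm(A)+\lfloor t/2\rfloor$. By independence,
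$$
P(A\to B)\leq\sum_yP(A\to(y,m))\cdot\sup_yP((y,m)\to B).
$$
The supremum is $\preceq t^{-d/2}\PCap(B)$, by Proposition \ref{up} with $r^2=t/2$. For the sum, reverse time and apply Proposition \ref{up} with $r^2=\lfloor t/2\rfloor$. Since $\diam(A)\preceq r$, summing over $y$ gives
\begin{equation}\label{mean}
\sum_yP(A\to(y,m))\preceq\PCap(A).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
The argument for \eqref{mean} gives $E|\xi^K_m|\preceq\Capa_{d-2}(K)$ for $m=t$ and for $m=\lfloor t/2\rfloor$. Also $P(\xi_t^K\neq\emptyset)\leq\theta_{\lceil t/2\rceil}E|\xi^K_{\lfloor t/2\rfloor}|$. With (H3), this proves both upper bounds.

Let $U$ be the cube of radius $\sqrt t/2$ around a point of $K$. Then $|U|\asymp t^{d/2}$, and the uniform measure shows that $\Capa_{d-2}(U)\asymp t^{d/2-1}$. Apply Theorem \ref{T3} with $A=K\times\{0\}$. Taking $B=\{(y,t)\}$ and summing over $y\in U$ gives the first lower bound. Taking $B=U\times\{t\}$ gives the second.
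\end{proof}

\section{Proof of Theorem \ref{T5}.}
By time reversal, each process in the theorem can be realized as $\{x:(x,-t)\to K\times\{0\}\}$, $t\geq0$. For coalescing walks we use the relation $\to$ of the voter model. In continuous time, an occupied origin stays occupied for one more unit of time with probability at least $e^{-1}$. By the conditional Borel--Cantelli lemma, the event in the theorem agrees almost surely with
$$
\Omega=\{(0,-n)\to K\times\{0\}\text{ for infinitely many integers }n\geq1\}.
$$
Write $K_j=K_j(0)$, $c_j=\Capa_{d-2}(K_j)$ and $\sigma_j=2^{-j(d-2)}c_j$.

\emph{\textbf{The convergent case.}} Proposition \ref{up} with $r=\sqrt n$ gives
$$
\sum_{n\geq1}P\big((0,-n)\to K_j\times\{0\}\big)\preceq c_j\sum_{n\geq1}n^{-d/2}(1+2^j/\sqrt n)^{-2d}\preceq\sigma_j.
$$
The point $0$, if it belongs to $K$, contributes $\sum_n\tau_n(0)<\infty$. So $\sum_j\sigma_j<\infty$ implies $P(\Omega)=0$.

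\emph{\textbf{A zero-one law.}} Assign each mark of the graphical representation to a space-time point: an arrow or bond to its head, and a recovery mark to its location. Let $R_m=[-m,m]^d\times[-m,0]$. Let $\Omega_m$ be defined like $\Omega$, but using only paths that avoid $R_m$. This event depends only on the marks outside $R_m$.

For large $n$, the probability that a path from $(0,-n)$ reaches $R_m$ is at most $C(m)n^{-d/2}$. This follows from (H2) and the reduction to integer times in Section 7. The bound is summable, so $\Omega=\Omega_m$ almost surely, for every $m$. By Kolmogorov's zero-one law, $P(\Omega)\in\{0,1\}$.

\emph{\textbf{The divergent case.}} Assume $\sum_j\sigma_j=\infty$, and discard the $j$ with $K_j=\emptyset$. Put
$$
t_j=4^{j+1},\qquad A_j=\{0\}\times[-2t_j,-t_j],\qquad B_j=K_j\times\{0\},\qquad N_j=N(A_j,B_j).
$$
Let $\alpha_j,\beta_j,F_j,G_j$ be the corresponding objects of Section 8. By Lemma \ref{cyl}, $\alpha_j$ has mass of order $4^j$. Since $\sigma_j\preceq1$, Lemma \ref{two} gives $EN_j\asymp\sigma_j$ and $EN_j^2\preceq\sigma_j$.

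Let $l\geq j+2$. By (H4),
$$
EN_jN_l\preceq\sigma_j\sigma_l+\sum_{w,w'}F_j(w)F_l(w)h(w,w')G_j(w')G_l(w').
$$
In every nonzero term, $w$ and $w'$ have times in $[-2t_j,0]$. Hence $F_l(w)\preceq2^{-l(d-2)}$. Every site is at distance at least $2^{l-2}$ from $K_j$ or from $K_l$, so
$$
G_jG_l\preceq2^{-ld}(c_lG_j+c_jG_l).
$$
For $i\in\{j,l\}$, \eqref{k1} gives
$$
\sum_{w,w'}F_j(w)h(w,w')G_i(w')\preceq4^{2j}\sum_{a,b}\alpha_j(a)\beta_i(b)h(a,b)\preceq4^{3j}c_i2^{-id}.
$$
The double sum in the bound for $EN_jN_l$ is therefore
$$
\preceq2^{-l(d-2)}\,2^{-ld}\,4^{3j}c_jc_l\,2^{-jd}=2^{4j-ld}\sigma_j\sigma_l\leq\sigma_j\sigma_l.
$$

For $|j-l|\leq1$, use $2N_jN_l\leq N_j^2+N_l^2$. With $Z_m=\sum_{j\leq m}N_j$, we obtain $EZ_m^2\preceq EZ_m+(EZ_m)^2$, and $EZ_m\to\infty$. The Paley--Zygmund inequality gives $P(\sum_jN_j=\infty)>0$. Each $N_j$ is finite, so $P(\Omega)>0$. By the zero-one law, $P(\Omega)=1$.\qed

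\end{document}
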